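\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf Positive Currents with Supports of Minimal Dimension\\[.5ex]
in Products of K\"ahler Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We determine how small, in Hausdorff dimension, the support of a closed positive current can be in a product of $p$ K\"ahler classes on a compact K\"ahler $n$-fold. The answer is $2(n-p)$, the dimension of an analytic cycle, even when the manifold contains no such cycle. This follows from a Bertini-type theorem for transcendental classes: any finite family of K\"ahler forms can be approximated, uniformly at the level of potentials, by closed positive currents with continuous potentials whose supports all meet properly. For $p=1$, a recent construction of Tosatti gave supports made of real hypersurfaces. Our method starts from the Duval--Sibony approximation of currents by divisors and adds a gluing procedure that needs no line bundle. It also shows that every compact K\"ahler $n$-fold is a union of $n+1$ Stein open subsets.}

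\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold of complex dimension $n$. We normalise $dd^c=\frac{i}{\pi}\partial\db$, so that $d^c\log|f|=\frac1{2\pi}\,d\arg f$, and we write $\dim_H$ for Hausdorff dimension.

Let $S\neq0$ be a closed positive current of bidimension $(k,k)$ on $X$. By Lelong's monotonicity, its mass in a ball of radius $r$ is $O(r^{2k})$. Hence
\begin{equation}\label{eqn:lower}
\dim_H\supp S\geq 2k.
\end{equation}
Analytic cycles attain this bound. However, a transcendental class contains no cycle, and $X$ may have no proper subvariety of positive dimension at all. How small can the support then be made within a given class? We prove the following.

\begin{The}\label{The:main}
Let $\omega_1,\dots,\omega_m$ be K\"ahler forms on $X$ and let $\delta>0$. There exist {\bf continuous} functions $\varphi_i:X\to[-\delta,\delta]$ such that the currents $T_i=\omega_i+dd^c\varphi_i$ are positive and, for every subset $I\subset\{1,\dots,m\}$ with $p\geq1$ elements,
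$$\dim_H\bigcap_{i\in I}\supp T_i=2(n-p)\quad\mbox{if }p\leq n,\qquad\quad\bigcap_{i\in I}\supp T_i=\emptyset\quad\mbox{if }p>n.$$
\end{The}

The supports thus intersect like general hyperplane sections of a projective manifold. Taking wedge products gives the answer to the question above in the following cases.

\begin{Cor}\label{Cor:classes}
Let $0\leq k\leq n-1$. A class $\gamma\in H^{n-k,\,n-k}(X,\R)$ contains a closed strongly positive current whose support has Hausdorff dimension $2k$ in each of these cases:

$(i)$ $\gamma$ is a product of K\"ahler classes;

$(ii)$ $\gamma$ is interior to the cone of classes of closed strongly positive currents, and either $k\in\{1,n-1\}$ or $X$ is a complex torus.
\end{Cor}

In particular, on a K\"ahler threefold or on a torus, every real class of type $(n-k,n-k)$ is a difference of two such currents. This includes the Hodge classes on tori that were shown in [Voi02] to have no analytic origin.

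\begin{Cor}\label{Cor:Stein}
The least number of Stein open subsets needed to cover $X$ is $n+1$.
\end{Cor}

Theorem \ref{The:main} is sharp in two further respects. First, if $\supp S$ has $\sigma$-finite $2k$-dimensional Hausdorff measure, then $S$ is a convergent positive combination of $k$-dimensional subvarieties. Indeed, the residual part of Siu's decomposition [Siu74] has zero density almost everywhere for its trace measure, so it vanishes by [Mat95, Theorem 6.9]. Second, the $\varphi_i$ cannot be H\"older continuous. An exponent $a>0$ would bound the mass of $T_i$ in a ball of radius $r$ by $O(r^{2n-2+a})$.

The search for currents with small support in transcendental $(1,1)$-classes goes back to Witt Nystr\"om [WN19] and McCleerey [McC21], who wanted a substitute for ample divisors. Tosatti [Tos26, Proposition 2.1] finds in every K\"ahler class a positive current supported on a Lebesgue null set, typically a union of real hypersurfaces and so of dimension $2n-1$. We know of no smaller supports in the literature for general K\"ahler classes, and of no construction that controls the dimension of their intersections. Two questions are not treated here. One is whether supports can be pluripolar, as asked in [WN19] and [McC21]; ours are not, because our potentials are bounded. The other is the case of general positive classes with $2\leq k\leq n-2$.

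We use three standard analytic facts.

\begin{The}[H\"ormander's estimate, {[Dem12, Chapter VIII]}]\label{The:Hor}
Let $W$ be a Stein manifold with a K\"ahler metric $\theta$. Let $\phi$ be a smooth function on $W$ with $2i\partial\db\phi+\operatorname{Ric}(\theta)\geq\theta$. For every smooth $\db$-closed $(0,1)$-form $\beta$ for which the right-hand side below is finite, there is a smooth function $w$ with $\db w=\beta$ and
$$\int_W|w|^2e^{-2\phi}\,dV_\theta\leq C_n\int_W|\beta|^2_\theta\,e^{-2\phi}\,dV_\theta.$$
\end{The}

\begin{The}[{[OT87]}]\label{The:OT}
Let $\phi$ be a smooth plurisubharmonic (psh) function on a ball $B\subset\C^n$ and let $y\in B$. There is a holomorphic function $s$ on $B$ with $s(y)=e^{\phi(y)}$ and $\int_B|s|^2e^{-2\phi}\leq C$, where $C$ depends only on $B$.
\end{The}

\begin{Lem}[{[HW68]}]\label{Lem:HW}
For every smooth function $v$ on a ball $B(x,r)\subset\C^n$,
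$$|v(x)|\leq C_n\Big(r^{-n}\,\|v\|_{L^2(B(x,r))}+r\sup_{B(x,r)}|\db v|\Big).$$
\end{Lem}

\section{The Duval--Sibony approach}\label{section:DS}

In this section we reduce the problem to a single coordinate ball. On that ball we run the argument by which Duval and Sibony [DS95], and then Guedj [Gue99], approximate a current by divisors lying near its support. We make two changes. We keep real weights, so that the periods are not altered, and we add a random term built from peak sections, in the spirit of Donaldson [Don96].

\begin{Def}
An {\bf admissible pair} $(\theta,g)$ consists of a K\"ahler form $\theta$ and a continuous function $g:X\to[0,+\infty)$ such that $\theta+dd^cg=0$ on $\{g>0\}$. We call $K=\{g=0\}$ its zero set.
\end{Def}

For example, $(\theta,0)$ is admissible. Tosatti's currents are also built from functions of this kind.

\begin{Lem}\label{Lem:pair}
If $(\theta,g)$ is admissible, then $\theta+dd^cg$ is a positive current supported in $K$, and $X\setminus K$ is Stein.
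\end{Lem}

\noindent{\it Proof.} Let $\rho$ be a local potential of $\theta$. The continuous function $\rho+g$ is pluriharmonic off $K$. It satisfies the sub-mean value inequality at points of $K$, because it dominates $\rho$ and equals $\rho$ there. So it is psh. On $X\setminus K$ the function $g$ is smooth, and $-\log g$ is an exhaustion with $dd^c(-\log g)\geq\theta/g>0$. \hfill$\Box$

\vspace{2ex}

Fix a Riemannian distance on $X$, and let $0<\delta<1$. For $1\leq p\leq n$, we call a compact set {\it $(p,\delta)$-thin} if it can be covered by finitely many open balls whose radii $r_l$ satisfy
$$\sum_l r_l^{\,2(n-p)+\delta}<\delta.$$
For $p>n$, $(p,\delta)$-thin means empty.

Fix also a coordinate chart containing the closed ball of radius $5$ in $\C^n$. Write $B_r$ for the ball of radius $r$ about the origin. Theorem \ref{The:main} will be obtained by iterating the next statement.

\begin{Prop}\label{Prop:step}
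Let $(\theta_i,g_i)$, $1\leq i\leq m$, be admissible pairs, let $V_i$ be open neighbourhoods of their zero sets, and let $0<\delta<1$. There exist $\chi\in C^\infty(X,\R)$ and admissible pairs $(\theta_i-dd^c\chi,\,g_i')$, with zero sets $K_i'$, such that:

$(a)$ $|g_i'-\chi-g_i|\leq\delta$;

$(b)$ $K_i'\subset V_i$;

$(c)$ $\overline B_1\cap\bigcap_{i\in I}K_i'$ is $(|I|,\delta)$-thin for every non-empty $I\subset\{1,\dots,m\}$.
\end{Prop}

We first choose the parameters. Take $c\in(0,\delta/2]$ and a smooth function $\chi$ with compact support in $B_2$ such that
\begin{equation}\label{eqn:chi}
0\leq\chi\leq c,\qquad\chi=c\ \mbox{ on }\overline B_1,\qquad 16n\,dd^c\chi\leq\theta_i\ \mbox{ for all }i.
\end{equation}
A small multiple of a fixed cut-off function will do. Then take $\eps>0$ so small that
\begin{equation}\label{eqn:eps}
(14n+44m)\,\eps<\delta c\qquad\mbox{and}\qquad\{g_i\leq22\eps\}\subset V_i\ \mbox{ for all }i.
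\end{equation}
The last parameter is an integer $N$, which is always assumed to be large. The constants $C$ and the terms $O(\cdot)$ may depend on all the preceding choices. They do not depend on $N$ or on the random coefficients introduced below.

Until Section \ref{section:covering} we deal with one pair at a time and drop the index $i$. Let $\rho$ be a smooth potential of $\theta$ on $B_5$.

\vspace{2ex}

\noindent{\it The periods.} The open set $B_5\cap\{g>0\}$ is Stein by Lemma \ref{Lem:pair}. Choose a regular sublevel set $D$ of a strictly psh exhaustion of it such that $D\supset\overline B_4\cap\{g\geq\eps\}$. (It may be empty.) Then $D$ is Stein, and $H^1(D,\Z)$ is a lattice in the finite-dimensional space $H^1(D,\R)$.

Since $D$ is Stein, for each $a\in H^1(D,\R)$ the class $2\pi ia$ is represented by a closed holomorphic $1$-form. The real part of this form is $du_a$ for a pluriharmonic function $u_a$, and $[d^cu_a]=a$. We choose $u_a$ to depend linearly on $a$.

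The function $\rho+g$ is pluriharmonic on $D$. Put $a=[d^c(\rho+g)]$, and let $a_0$ be a lattice point nearest to $Na$. Writing $2Na-a_0$ as a convex combination of the vertices of a lattice cube, we get lattice points $a_0,\dots,a_J$ and weights $t_j>0$ with
$$J\leq C,\qquad|a_j-Na|\leq C,\qquad t_0=\tfrac12,\qquad\sum_jt_j=1,\qquad\sum_jt_ja_j=Na.$$
The $d^c$-periods of $N(\rho+g)+u_{a_j-Na}$ are integers. So this function equals $\log|h_j|$ for a nowhere vanishing holomorphic function $h_j$ on $D$. On $\overline B_4\cap\{g\geq\eps\}$ we have
\begin{equation}\label{eqn:h}
\log|h_j|=N(\rho+g)+O(1),\qquad\sum_jt_j\log|h_j|=N(\rho+g).
\end{equation}

\vspace{1ex}

\noindent{\it Extension to the ball.} Let $\eta$ be a smooth function of $g$ with values in $[0,1]$, equal to $0$ where $g\leq\eps$ and to $1$ where $g\geq2\eps$. Then $\eta h_j$ is smooth on $B_4$, and $|\db(\eta h_j)|\leq Ce^{N(\rho+2\eps)}$. Solve $\db v_j=\db(\eta h_j)$ on $B_4$ by Theorem \ref{The:Hor} with $\phi=N\rho$. Lemma \ref{Lem:HW}, applied to balls of radius $1/N$, gives
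\begin{equation}\label{eqn:v}
|v_j|\leq CN^ne^{N(\rho+2\eps)}\qquad\mbox{on }B_{7/2}.
\end{equation}

\vspace{1ex}

\noindent{\it The random term.} For $y\in\overline B_2$, let $s_y$ be given by Theorem \ref{The:OT} on $B_4$ with $\phi=N\rho$. Lemma \ref{Lem:HW} and Cauchy's inequalities give $|s_y|\leq CN^ne^{N\rho}$ on $B_{7/2}$ and $|ds_y|\leq CN^{n+1}e^{N\rho}$ on $B_3$. Hence $|s_y|\geq\frac12e^{N\rho}$ on $B(y,N^{-n-2})$.

Cover $\overline B_2$ by at most $N^C$ of these small balls, and put $\xi=\sum_y\lambda_ys_y$. Here $y$ runs over their centres, and the $\lambda_y$ are independent and uniformly distributed in the unit disc. Then $|\xi|\leq N^Ce^{N\rho}$ on $B_{7/2}$. Conditioning on all the coefficients but one, we get
\begin{equation}\label{eqn:prob}
\mathbb P\big(|\xi(x)-z|\leq t\,e^{N\rho(x)}\big)\leq4t^2\qquad\mbox{for all }x\in\overline B_2,\ z\in\C,\ t>0.
\end{equation}

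\vspace{1ex}

The functions $f_j=\eta h_j-v_j+\xi$ are holomorphic on $B_4$. Put
$$\psi_j=\frac1N\log|f_j|-\rho,\qquad\psi=\sum_jt_j\psi_j.$$

\begin{Lem}\label{Lem:local}
For all values of the coefficients $\lambda_y$, the following hold on $B_{7/2}$.

$(i)$ $\psi_j\leq g+4\eps$.

$(ii)$ On $\{g>4\eps\}$, the function $\psi_0-g$ is pluriharmonic and is $O(1/N)$.

$(iii)$ On $\{g>4\eps\}$, we have $\psi=g+\re E$, where $E$ is holomorphic and $|E|\leq Ce^{-N(g-3\eps)}$.
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:v}) and the bound on $\xi$, we have $|f_j-\eta h_j|\leq e^{N(\rho+3\eps)}$. Together with (\ref{eqn:h}), this gives $(i)$. It also gives
$$|f_j/h_j-1|\leq Ce^{-N(g-3\eps)}\qquad\mbox{on }\{g>4\eps\},$$
whence $(ii)$. For $(iii)$, take $E=\frac1N\sum_jt_j\log(f_j/h_j)$, with the principal branch of the logarithm, and use the second identity in (\ref{eqn:h}). \hfill$\Box$

\section{Estimates in the gluing problem}\label{section:gluing}

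The function $\psi$ is defined only on a ball, and there is no line bundle in which to extend the $f_j$. Interpolating between $\psi$ and $g$ destroys the equation that defines admissible pairs. We restore this equation exactly by solving a Cousin problem on a Stein domain that depends on $N$. The difficulty is that this domain has exponentially thin holes around $\{f_0=0\}$. We overcome it with a weight that is large where the holes are thin.

Fix a smooth function $\zeta:X\to[0,1]$ with compact support in $B_3$ and equal to $1$ near $\overline B_2$. On the open set $Y=B_2\cup\{g>4\eps\}$ of $X$, define
$$\Psi=\begin{cases}\psi&\mbox{on }B_2,\\ g+\re(\zeta E)&\mbox{on }\{g>4\eps\},\end{cases}\qquad\quad
\Psi_0=\begin{cases}\psi_0&\mbox{on }B_2,\\ g+\zeta(\psi_0-g)&\mbox{on }\{g>4\eps\}.\end{cases}$$
These functions are continuous with values in $[-\infty,+\infty)$. By Lemma \ref{Lem:local},
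\begin{equation}\label{eqn:Psi}
\Psi,\Psi_0\leq g+4\eps\ \mbox{ on }Y,\qquad\quad\Psi,\Psi_0=g+O(1/N)\ \mbox{ on }\{g>4\eps\}.
\end{equation}
Put
$$G=\Psi_0+3\chi-9\eps,\qquad W=\{x\in Y:G(x)>0\},\qquad Q=\{x\in Y:\Psi(x)+\chi(x)\geq18\eps\}.$$
Every point of $\partial Y$ lies outside $B_2$ and satisfies $g\leq4\eps$. Near such a point $\chi$ vanishes, so (\ref{eqn:Psi}) gives $G<0$ and $\Psi+\chi<18\eps$ there. Consequently $Q$, and the sets $\{G\geq t\}$ with $t>0$, are compact subsets of $Y$.

\begin{Lem}\label{Lem:Cousin}
There is a smooth function $w$ on $W$ such that $w$ is holomorphic on $W\cap B_2$, the function $\zeta E-w$ is holomorphic on $W\cap\{g>4\eps\}$, and
\begin{equation}\label{eqn:w}
\int_W|w|^2e^{4nN\chi}\,dV_\theta\leq Ce^{-10N\eps},\qquad\sup_W|\db w|\leq Ce^{-5N\eps}.
\end{equation}
\end{Lem}

\noindent{\it Proof.} The function $G$ is smooth on $W$. On $W\cap B_2$ we have $-dd^cG=\theta-3\,dd^c\chi$. On $W\setminus B_2$ we have $\chi=0$, so (\ref{eqn:Psi}) gives
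\begin{equation}\label{eqn:outside}
0<G\leq g-8\eps\qquad\mbox{on }W\setminus B_2.
\end{equation}
On this set $-dd^cG=\theta-dd^c\big(\zeta(\psi_0-g)\big)$. The last term is $O(1/N)$, by Lemma \ref{Lem:local}$(ii)$ and the interior estimates for pluriharmonic functions on $\overline B_3\cap\{g\geq8\eps\}$. Thus $-dd^cG\geq\theta/2$ on all of $W$. It follows that $-\log G$ is a strictly psh exhaustion, so $W$ is Stein.

Let $\beta$ be the smooth $\db$-closed $(0,1)$-form on $W$ that equals $0$ on $W\cap B_2$ and $\db(\zeta E)=E\,\db\zeta$ on $W\cap\{g>4\eps\}$. It is supported in $W\setminus B_2$, where $g>8\eps$. Hence $|\beta|\leq Ce^{-N(g-3\eps)}\leq Ce^{-5N\eps}$. Take
$$\phi=-N\Big(\frac G2+2n\chi\Big).$$
By (\ref{eqn:chi}), $dd^c\phi\geq N\theta/8$. So Theorem \ref{The:Hor} applies and gives a solution of $\db w=\beta$. On the support of $\beta$, (\ref{eqn:outside}) yields
$$|\beta|^2e^{-2\phi}\leq Ce^{-2N(g-3\eps)+N(g-8\eps)}=Ce^{-N(g+2\eps)}\leq Ce^{-10N\eps}.$$
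Since $e^{-2\phi}\geq e^{4nN\chi}$ on $W$, we get (\ref{eqn:w}). \hfill$\Box$

\vspace{2ex}

The central point is that this integral bound becomes a uniform bound on $Q$.

\begin{Lem}\label{Lem:crucial}
We have $Q\subset W$ and $|w|\leq\eps$ on $Q$.
\end{Lem}

\noindent{\it Proof.} Let $x\in Q$.

Suppose first that $g(x)\geq5\eps$. By (\ref{eqn:Psi}), $g(x)+\chi(x)\geq17\eps$. By uniform continuity, there is a ball about $x$, of radius independent of $N$ and $x$, on which $g>4\eps$ and $g+\chi\geq16\eps$. On this ball $G=g+3\chi-9\eps+O(1/N)>0$, so it lies in $W$. Lemma \ref{Lem:HW} and (\ref{eqn:w}) give $|w(x)|\leq Ce^{-5N\eps}$.

Suppose now that $g(x)<5\eps$. Then $\Psi(x)\leq9\eps$, so $\chi(x)\geq9\eps$ and $x\in\supp\chi\subset B_2$. Since $t_0=1/2$, Lemma \ref{Lem:local}$(i)$ gives
$$18\eps-\chi(x)\leq\psi(x)\leq\tfrac12\,\psi_0(x)+\tfrac92\,\eps,$$
that is,
$$|f_0(x)|\geq e^{N(\rho(x)+27\eps-2\chi(x))}.$$
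The same lemma gives $|f_0|\leq e^{N(\rho(x)+10\eps)}$ on $B(x,2/N)$. Hence $|df_0|\leq CNe^{N(\rho(x)+10\eps)}$ on $B(x,1/N)$.

Put $r=e^{-2N\chi(x)}$, so that $r\leq e^{-18N\eps}\leq1/N$. The last two bounds show that $|f_0|\geq\frac12|f_0(x)|$ on $B(x,r)$. Since $N\rho$ and $N\chi$ vary by $O(1)$ on this ball, we have there $\psi_0\geq26\eps-2\chi$, and therefore $G\geq17\eps+\chi>0$. So $B(x,r)\subset W\cap B_2$, where $w$ is holomorphic. We conclude from (\ref{eqn:w}) that
$$|w(x)|^2\leq Cr^{-2n}\int_{B(x,r)}|w|^2\leq C\int_{B(x,r)}|w|^2e^{4nN\chi}\leq Ce^{-10N\eps}.$$

In both cases $|w(x)|\leq\eps$ for $N$ large. \hfill$\Box$

\vspace{2ex}

We can now define the new pair:
$$g'=\max\big(\Psi-\re w+\chi-20\eps,\ 0\big)\ \mbox{ on }Q,\qquad g'=0\ \mbox{ on }X\setminus Q.$$

\begin{Lem}\label{Lem:new}
For all values of the coefficients $\lambda_y$, the pair $(\theta-dd^c\chi,\,g')$ is admissible. Moreover, if $K'$ is its zero set, then:

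$(i)$ $K'\subset\{g<22\eps\}$;

$(ii)$ $g-c-22\eps\leq g'-\chi\leq g$;

$(iii)$ for every $x\in K'\cap\overline B_1$, there is an index $j$ such that $\psi_j\leq22\eps-c$ on the ball with centre $x$ and radius $e^{-N(c+7\eps)}$.
\end{Lem}

\noindent{\it Proof.} The form $\theta-dd^c\chi$ is K\"ahler by (\ref{eqn:chi}). On $\partial Q$ we have $\Psi+\chi=18\eps$, so the first entry of the maximum is at most $-\eps$ there, by Lemma \ref{Lem:crucial}. Hence $g'$ is continuous and $\{g'>0\}$ lies in the interior of $Q$. On this set,
$$\theta-dd^c\chi+dd^cg'=\theta+dd^c(\Psi-\re w).$$
At points of $B_2$ the right-hand side vanishes, because $w$ is holomorphic and no $f_j$ has a zero on $Q\cap B_2$. At points of $\{g>4\eps\}$ it equals $\theta+dd^cg+dd^c\re(\zeta E-w)$, which vanishes by Lemma \ref{Lem:Cousin}. So the pair is admissible.

If $g(x)\geq22\eps$, then (\ref{eqn:Psi}) shows that $x\in Q$ and that $g'(x)>g(x)+\chi(x)-22\eps\geq0$. This proves $(i)$, and the lower bound in $(ii)$ at such points. At the other points that bound follows from $g'-\chi\geq-c$. The upper bound follows from $\Psi\leq g+4\eps$ and Lemma \ref{Lem:crucial}.

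Let $x\in K'\cap\overline B_1$, so that $\chi(x)=c$. Whether or not $x$ lies in $Q$, we have $\psi(x)\leq21\eps-c$. Hence $\psi_j(x)\leq21\eps-c$ for some $j$. By $(i)$ and Lemma \ref{Lem:local}$(i)$, $|f_j|\leq e^{N(\rho(x)+27\eps)}$ on $B(x,2/N)$. By Cauchy's inequalities, on the ball of radius $e^{-N(c+7\eps)}$ about $x$ we get
$$|f_j|\leq e^{N(\rho(x)+21\eps-c)}+CNe^{N(\rho(x)+20\eps-c)}\leq e^{N(\rho+22\eps-c)}.$$
This is $(iii)$. \hfill$\Box$

\section{The covering estimate}\label{section:covering}

\noindent{\it Proof of Proposition \ref{Prop:step}.} Carry out the construction above for each of the $m$ pairs, with the same $\chi$, $\eps$ and $N$, and with independent random terms. Denote by $\psi_{i,j}$ the functions attached to the $i$-th pair. Properties $(a)$ and $(b)$ hold for all values of the coefficients, by Lemma \ref{Lem:new} and (\ref{eqn:eps}).

For a subset $I$ with $p$ elements, consider the random set
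$$A_I=\Big\{x\in B_2\ :\ \min_j\psi_{i,j}(x)\leq22\eps-c\ \mbox{ for every }i\in I\Big\}.$$
The number of indices $j$ is bounded independently of $N$. So by (\ref{eqn:prob}) and independence, a given point lies in $A_I$ with probability at most $Ce^{-2pN(c-22\eps)}$. By Fubini's theorem and Markov's inequality, we can fix the coefficients so that
$$\operatorname{Vol}(A_I)\leq Ce^{-2pN(c-22\eps)}\qquad\mbox{for all }I\mbox{ simultaneously}.$$

Put $r=e^{-N(c+7\eps)}$ and $F_I=\overline B_1\cap\bigcap_{i\in I}K_i'$. Take a maximal $2r$-separated subset of $F_I$, and let $M_I$ be its cardinality. The balls of radius $r$ about its points are disjoint, and they lie in $A_I$ by Lemma \ref{Lem:new}$(iii)$. Therefore
$$M_I\leq Cr^{-2n}\operatorname{Vol}(A_I)\leq C\exp\Big(N\big[\,2(n-p)\,c+(14n+44m)\,\eps\,\big]\Big).$$

If $p>n$, the right-hand side tends to $0$ by (\ref{eqn:eps}). So $M_I=0$ and $F_I=\emptyset$ for $N$ large. If $p\leq n$, then $F_I$ is covered by $M_I$ balls of radius $Cr$, and
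$$M_I\,(Cr)^{2(n-p)+\delta}\leq C\exp\Big(N\big[\,(14n+44m)\,\eps-\delta c\,\big]\Big),$$
which also tends to $0$ by (\ref{eqn:eps}). This proves $(c)$. \hfill$\Box$

\vspace{3ex}

\noindent{\it End of proof of Theorem \ref{The:main}.} We may assume that $\delta<1$. Choose finitely many charts as in Section \ref{section:DS} whose unit balls cover $X$. List these unit balls cyclically as $B^1,B^2,\dots$, and put $\delta_\nu=2^{-\nu}\delta$.

Start from $(\theta_i^0,g_i^0)=(\omega_i,0)$ and $V_i^0=X$. At step $\nu\geq1$, apply Proposition \ref{Prop:step} in the chart of $B^\nu$, with the neighbourhoods $V_i^{\nu-1}$ and the number $\delta_\nu$. This gives admissible pairs $(\theta_i^\nu,g_i^\nu)$. Put $V_i^\nu=\{g_i^\nu<\tau_\nu\}$. By compactness, we can choose $\tau_\nu>0$ so small that $\overline{V_i^\nu}\subset V_i^{\nu-1}$ for all $i$ and
\begin{equation}\label{eqn:thin}
\overline{B^\nu}\cap\bigcap_{i\in I}\overline{V_i^\nu}\quad\mbox{is }(|I|,\delta_\nu)\mbox{-thin for every non-empty }I.
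\end{equation}

By property $(a)$, we can write $\theta_i^\nu+dd^cg_i^\nu=\omega_i+dd^c\varphi_i^\nu$, where $\varphi_i^0=0$ and $|\varphi_i^\nu-\varphi_i^{\nu-1}|\leq\delta_\nu$. So $\varphi_i^\nu$ converges uniformly to a continuous function $\varphi_i$ with $|\varphi_i|\leq\delta$. By Lemma \ref{Lem:pair}, the current $T_i=\omega_i+dd^c\varphi_i$ is positive. It is supported in $\overline{V_i^\nu}$ for every $\nu$, since this holds for all approximants of index at least $\nu$.

Let $|I|=p$ and $F=\bigcap_{i\in I}\supp T_i$. If $p>n$, then (\ref{eqn:thin}) shows that $F$ misses each of our unit balls, so $F=\emptyset$.

Suppose that $p\leq n$, and let $s>2(n-p)$. Each unit ball occurs as $B^\nu$ for arbitrarily large $\nu$. By (\ref{eqn:thin}), its intersection with $F$ is then covered by balls of radii $r_l<1$ with $\sum_lr_l^{\,s}<\delta_\nu$. So $F$ has zero $s$-dimensional Hausdorff measure, and $\dim_HF\leq2(n-p)$.

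Conversely, the Bedford--Taylor product $T_I=\bigwedge_{i\in I}T_i$ (see [BT82]) is a closed strongly positive current supported in $F$. It represents the non-zero class $\prod_{i\in I}\{\omega_i\}$. So (\ref{eqn:lower}) gives $\dim_HF\geq2(n-p)$. \hfill$\Box$

\vspace{3ex}

\noindent{\it Proof of Corollary \ref{Cor:classes}.} In case $(i)$, take the current $T_I$ just constructed.

Let $\mathcal C$ be the convex cone generated by the classes $\mu_*(\alpha_1\cdots\alpha_{d-k})$. Here $\mu:Z\to X$ is a holomorphic map from a compact K\"ahler manifold of dimension $d\geq k$, and the $\alpha_l$ are K\"ahler classes on $Z$. For $d=k$ the class is $\mu_*[Z]$. Holomorphic images and finite unions do not increase Hausdorff dimension. So, by $(i)$ and (\ref{eqn:lower}), the conclusion holds for every non-zero class of $\mathcal C$. A convex cone contains the interior of its closure. Hence it suffices to check that, in case $(ii)$, $\mathcal C$ is dense in the cone of classes of closed strongly positive currents.

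For $k=n-1$, every big class is the image under a modification of the sum of a K\"ahler class and an effective real divisor (see [Bou02]). Resolving the components of the divisor shows that the class lies in $\mathcal C$.

For $k=1$, the class of a closed positive current lies in the dual of the K\"ahler cone. By [DP04], this dual is the closed convex cone generated by the classes $[Z]\wedge\omega^{d-1}$, where $Z\subset X$ is irreducible of dimension $d$ and $\omega$ is K\"ahler. After resolving $Z$ and perturbing the pull-back of $\omega$ to a K\"ahler form, we see that these classes lie in $\overline{\mathcal C}$.

On a torus, averaging over translations replaces a strongly positive current by a constant strongly positive form in the same class. Such a form is a sum of products of constant semipositive $(1,1)$-forms, so its class lies in $\overline{\mathcal C}$. \hfill$\Box$

\vspace{3ex}

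\noindent{\it Proof of Corollary \ref{Cor:Stein}.} Take $m=n+1$, and stop the iteration above at the step $\nu$ at which every unit ball has been used once. By (\ref{eqn:thin}), the zero sets of $g_1^\nu,\dots,g_{n+1}^\nu$ have empty intersection. Their complements are Stein by Lemma \ref{Lem:pair}, and they cover $X$. A covering by $n$ Stein open sets is impossible: by Leray's theorem it would force $H^n(X,K_X)=0$, whereas $H^n(X,K_X)\simeq\C$. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References}

\vspace{1ex}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

[Bou02]\, S. Boucksom --- {\it On the Volume of a Line Bundle} --- Internat. J. Math. {\bf 13} (2002), 1043--1063.

[BT82]\, E. Bedford, B. A. Taylor --- {\it A New Capacity for Plurisubharmonic Functions} --- Acta Math. {\bf 149} (1982), 1--40.

[Dem12]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, 2012.

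[Don96]\, S. K. Donaldson --- {\it Symplectic Submanifolds and Almost-Complex Geometry} --- J. Differential Geom. {\bf 44} (1996), 666--705.

[DP04]\, J.-P. Demailly, M. P\u{a}un --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247--1274.

[DS95]\, J. Duval, N. Sibony --- {\it Polynomial Convexity, Rational Convexity, and Currents} --- Duke Math. J. {\bf 79} (1995), 487--513.

[Gue99]\, V. Guedj --- {\it Approximation of Currents on Complex Manifolds} --- Math. Ann. {\bf 313} (1999), 437--474.

[HW68]\, L. H\"ormander, J. Wermer --- {\it Uniform Approximation on Compact Sets in $\C^n$} --- Math. Scand. {\bf 23} (1968), 5--21.

[Mat95]\, P. Mattila --- {\it Geometry of Sets and Measures in Euclidean Spaces} --- Cambridge University Press, 1995.

[McC21]\, N. McCleerey --- {\it Plurisupported Currents on Compact K\"ahler Manifolds} --- arXiv e-print, 2021.

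[OT87]\, T. Ohsawa, K. Takegoshi --- {\it On the Extension of $L^2$ Holomorphic Functions} --- Math. Z. {\bf 195} (1987), 197--204.

[Siu74]\, Y.-T. Siu --- {\it Analyticity of Sets Associated to Lelong Numbers and the Extension of Closed Positive Currents} --- Invent. Math. {\bf 27} (1974), 53--156.

[Tos26]\, V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv e-print 2608.30153.

[Voi02]\, C. Voisin --- {\it A Counterexample to the Hodge Conjecture Extended to K\"ahler Varieties} --- Int. Math. Res. Not. (2002), no. 20, 1057--1075.

[WN19]\, D. Witt Nystr\"om --- {\it Duality Between the Pseudoeffective and the Movable Cone on a Projective Manifold}, with an appendix by S. Boucksom --- J. Amer. Math. Soc. {\bf 32} (2019), 675--689.

\endgroup
\end{document}
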